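\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{cleveref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\crefname{theorem}{Theorem}{Theorems}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{claim}{Claim}{Claims}
\DeclareMathOperator{\med}{med}

\title{One Dollar Each for Three Agents\\ and for Two Types of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how much money is needed to eliminate envy when indivisible items are divided among agents with non-additive valuations. Suppose that one item changes the value of a bundle by at most one dollar. Then a subsidy of one dollar per agent may be necessary. Whether it always suffices for monotone valuations has been open even for three agents, for whom the best known bound was $3/2$. We prove that one dollar suffices for three agents with arbitrary monotone valuations, for goods as well as for chores, and that a solution can be found with $O(m^2)$ value queries, where $m$ is the number of items. We also prove that one dollar suffices for any number of agents who have at most two distinct valuations, even when goods and chores are mixed. In both results every item is allocated, and both the individual and the total subsidy are optimal in the worst case. The question for general instances with four or more agents remains open.
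\end{abstract}

\section{Introduction}

\emph{Fair division with subsidies} is a classical remedy for the fact that indivisible items cannot always be divided without envy. Each agent receives a bundle of items together with some money, and nobody should prefer the bundle and the money of another agent to her own. Since the money comes from a third party, we want to use as little of it as possible. Following Halpern and Shah~\cite{HS19}, we normalize the valuations so that one item changes the value of a bundle by at most one dollar. With $n$ agents and a single item that is worth one dollar to everybody, $n-1$ agents must be paid one dollar each.

Brustle, Dippel, Narayan, Suzuki, and Vetta~\cite{BDNSV20} proved that this example is the worst one for additive valuations: one dollar per agent always suffices. It is natural to ask whether the same is true for all monotone valuations. The gap for monotone valuations is listed as an open question in the survey~\cite{LLSW24}, and the most recent work on the problem~\cite{Log26} asks explicitly whether the one-dollar guarantee extends to them. The answer is positive for two agents~\cite{KMSTY24}. For three agents, the best bounds known to us are due to Kawase, Makino, Sumita, Tamura, and Yokoo~\cite{KMSTY24}. They are $3/2$ per agent and $5/2$ in total for goods, and $2$ per agent and $3$ in total for chores.

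In this paper, we settle the question for three agents, and for any number of agents of two types. Our approach resembles the way in which Ito et al.~\cite{IIKKKNOO22} \emph{reform} an envy-free matching. In their model, the unassigned items lie on a table, and the agents make one exchange with the table at a time without ever creating envy. The process runs until it is blocked, and its outcome does not depend on the order of the exchanges. Our arguments also move one item at a time.

For three agents, we regard one of the three bundles as the table and postpone the choice of its owner. If the payment attached to the table is fixed, then there is a unique best pair of payments for the other two bundles that is compatible with envy-freeness (\cref{thm:reformist}). We call these payments \emph{reformist}. Their useful feature is that the difference between the two payments does not depend on what lies on the table.

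One may hope to keep the payments within one dollar by handing out the items one by one. We show that this can fail: a partial allocation with payments of at most one dollar may have no such extension by one more item (\cref{thm:insertion}). Our algorithm therefore runs in the opposite direction. It puts all the items into two bundles and then returns them to the table one at a time. When the table cannot take an item, the item goes to the other bundle. We prove that this process reaches a solution with at most one dollar per agent after $O(m^2)$ moves, where $m$ is the number of items (\cref{thm:three}). The total subsidy is at most two dollars, which is best possible.

For agents of two types, we shift the balance between the types as far as single-item exchanges permit. We prove that the process can be blocked only at a solution with at most one dollar per agent (\cref{thm:two}). This holds for every number of agents, and the total subsidy is at most $n-1$, which is again best possible.

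We do not settle the question for general instances with $n\ge 4$, and we do not improve the asymptotic bound of~\cite{Log26}. Our contribution is the exact constant in the two cases above.

\paragraph{Related Work}

For monotone goods, Brustle et al.~\cite{BDNSV20} gave a bound of $2(n-1)$ dollars per agent. Kawase et al.~\cite{KMSTY24} improved it to $n-3/2$ for $n\ge 3$, and proved a bound of $n-1$ for doubly monotone valuations, which include chores. Dupr\'e la Tour and Suzuki~\cite{DS26} obtained $O(\sqrt{n\log n})$ per agent for nonnegative and for nonpositive valuations. Very recently, $O(\log n)$ per agent was shown to suffice for monotone goods~\cite{Log26}. The one-dollar guarantee is known for matroid rank valuations~\cite{GIKMSTYY24}, for goods with marginal values in $\{0,1\}$~\cite{BKNS22}, for chores with marginal values in $\{-1,0\}$~\cite{SS26}, and for additive mixtures of goods and chores~\cite{LMS26}. All of these results restrict the form of the valuations, whereas ours restrict the number of agents or types. The same two restrictions have been milestones in the study of envy-freeness up to any good~\cite{CGM20,Mahara24}.

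Several of our ingredients have precedents. The existence of extremal envy-free payments is a case of the lattice structure of assignment markets~\cite{DG85}; we only need an explicit formula for three agents. Letting the median agent decide between two pieces, so that any agent can take the third, goes back to the moving-knife procedure of Stromquist~\cite{Stromquist80}. Bil\`o et al.~\cite{BCFIMPVZ22} adapted that procedure to indivisible items. Exchanges with a pool of unallocated goods are also used by Chaudhury, Kavitha, Mehlhorn, and Sgouritsa~\cite{CKMS21}. The potential in \cref{sec:two}, which breaks ties between bundles by counting items, is a variant of the leximin++ order of Plaut and Roughgarden~\cite{PR20}. Our proofs do not rely on any of these results.

\section{Preliminaries}

We write $N$ for a set of $n$ \emph{agents} and $M$ for a set of $m$ \emph{items}. A subset of $M$ is called a \emph{bundle}. For a bundle $S$ and an item $h$, we abbreviate $S\cup\{h\}$ to $S+h$ and $S\setminus\{h\}$ to $S-h$.

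Each agent $i\in N$ has a \emph{valuation} $v_i\colon 2^M\to\mathbb{R}$ with $v_i(\emptyset)=0$. An item $h$ is a \emph{good} if
\[
0\le v_i(S+h)-v_i(S)\le 1
\]
for every agent $i$ and every bundle $S$, and it is a \emph{chore} if
\[
-1\le v_i(S+h)-v_i(S)\le 0
\]
for every agent $i$ and every bundle $S$. We always assume that each item is a good or a chore, and we make no other assumption on the valuations. In particular, the instances in which all the items are goods are exactly those with monotone valuations and marginal values at most one. Algorithms access the valuations by \emph{value queries}, each of which returns $v_i(S)$ for a given agent $i$ and a given bundle $S$.

A \emph{partition} is a division of $M$ into $n$ pairwise disjoint bundles, some of which may be empty. A \emph{solution} consists of a partition $(A_i)_{i\in N}$ indexed by the agents and a payment $p_i\in\mathbb{R}$ for each agent $i$. It is \emph{envy-free} if
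\[
v_i(A_i)+p_i\ge v_i(A_j)+p_j \qquad \text{for all } i,j\in N.
\]
A \emph{one-dollar solution} is an envy-free solution with $0\le p_i\le 1$ for every agent $i$ and $\sum_{i\in N}p_i\le n-1$.

Adding a constant to all the payments preserves envy-freeness. Thus, if the payments of an envy-free solution differ pairwise by at most one, then we obtain a one-dollar solution by subtracting the smallest payment from all of them. For this reason, we allow negative payments in the intermediate steps.

The following instances show that the bounds in this definition cannot be lowered.

\paragraph{Example}
Suppose that there is one good, and that every agent values it at $1$. In an envy-free solution with nonnegative payments, each of the $n-1$ agents without the good receives at least one dollar.

Next, suppose that there are $n-1$ chores and $v_i(S)=-|S|$ for every agent $i$. Some agent has no chore, and hence every agent $i$ must receive at least $|A_i|$ dollars. For $n\ge 2$, some payment is therefore at least one, and the total is at least $n-1$.

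\section{Reformist Payments}\label{sec:reformist}

In this section and the next, we let $N=\{1,2,3\}$. Let $B$, $C$, and $T$ be pairwise disjoint bundles, where $T$ is called the \emph{table}. We define
\begin{align}
d(B,C) &:= \med_{i\in N}\bigl(v_i(C)-v_i(B)\bigr), \notag\\
u_i(B,C) &:= \max\{v_i(B)+d(B,C),\ v_i(C)\}, \label{eq:def}\\
c(B,C,T) &:= \min_{i\in N}\bigl(u_i(B,C)-v_i(T)\bigr), \notag\\
b(B,C,T) &:= c(B,C,T)-d(B,C), \notag
\end{align}
where $\med$ denotes the median of three numbers. We omit the arguments when they are clear. Intuitively, $d$ is the compensation for taking $B$ instead of $C$ that makes the median agent indifferent. The numbers $b$ and $c$ measure by how much $B$ and $C$ are worth more than the table.

If we interchange $B$ and $C$, then $d$ is replaced by $-d$ and $u_i$ is replaced by $u_i-d$. Hence
\begin{equation}\label{eq:symmetry}
b(B,C,T)=c(C,B,T).
\end{equation}

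The \emph{reformist payments} of $(B,C,T)$ are $-b$ for $B$, $-c$ for $C$, and $0$ for $T$. The next theorem shows that they are the unique best payments for the owners of $B$ and $C$ when the payment for the table is fixed.

\begin{theorem}\label{thm:reformist}
Let $(B,C,T)$ be a partition.
\begin{enumerate}
\item[\textup{(i)}] The three bundles can be assigned to the three agents so that the solution with the reformist payments is envy-free.
\item[\textup{(ii)}] If an envy-free solution attaches payments $q_B$, $q_C$, $q_T$ to $B$, $C$, $T$, then $q_T-q_B\ge b$ and $q_T-q_C\ge c$.
\end{enumerate}
\end{theorem}
\begin{proof}
Number the agents so that $v_i(C)-v_i(B)$ is nondecreasing in $i$. Then
\begin{equation}\label{eq:order}
u_i=v_i(B)+d \quad (i\in\{1,2\}), \qquad u_i=v_i(C)\quad (i\in\{2,3\}).
\end{equation}

We first prove (i). After adding $c$ to all the payments, the payments for $B$, $C$, $T$ are $d$, $0$, $c$, respectively. By \eqref{eq:def}, none of the three options is worth more than $u_i$ to agent $i$. Give $T$ to an agent $k$ who attains the minimum in the definition of $c$, so that $v_k(T)+c=u_k$. Of the other two agents, give $B$ to the one with the smaller number and $C$ to the one with the larger number. The former is in $\{1,2\}$ and the latter is in $\{2,3\}$. By \eqref{eq:order}, every agent $i$ obtains exactly $u_i$, and hence there is no envy.

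We next prove (ii). By \eqref{eq:symmetry}, it suffices to show $q_T-q_C\ge c$. Let $k$ be the owner of $T$, and let $e:=q_B-q_C$. Since $k$ has no envy,
\[
q_T-q_C\ge \max\{v_k(B)+e,\ v_k(C)\}-v_k(T).
\]
It is enough to show that the maximum is at least $u_k$. This is clear if $e\ge d$. Suppose that $e<d$, and let $j$ be the owner of $B$. Since $j$ has no envy, we have $v_j(C)-v_j(B)\le e<d$, which forces $j=1$. Thus $k\in\{2,3\}$, and $u_k=v_k(C)$ by \eqref{eq:order}.
\end{proof}

\Cref{thm:reformist} lets us explain why an algorithm may have to take back items that it has already placed.

\begin{theorem}\label{thm:insertion}
There is an instance with three agents and five goods in which four of the goods have a one-dollar solution $(X_1,X_2,X_3)$ with the following property. If the fifth good is added to any of $X_1,X_2,X_3$, then every envy-free solution with the resulting bundles has two payments that differ by at least $3/2$.
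\end{theorem}
\begin{proof}
Let $M=\{e_1,e_2,e_3,e_4,h\}$, $X_1=\{e_1\}$, $X_2=\{e_2\}$, and $X_3=\{e_3,e_4\}$. We prescribe the following values.
\[
\begin{array}{c|cccccc}
L & X_1 & X_2 & X_3 & X_1+h & X_2+h & X_3+h\\ \hline
v_1(L) & 1/2 & 0 & 3/2 & 1/2 & 1 & 5/2\\
v_2(L) & 0 & 1/2 & 3/2 & 1 & 1/2 & 5/2\\
v_3(L) & 0 & 0 & 2 & 1 & 1 & 3
\end{array}
\]
For an arbitrary bundle $S$, let $v_i(S)$ be the maximum of $0$ and the six numbers $v_i(L)-|L\setminus S|$. This agrees with the table, because $v_i(L)-|L\setminus L'|\le v_i(L')$ for any two listed bundles $L,L'$. We have $v_i(\emptyset)=0$ because $v_i(L)\le |L|$, and all marginal values lie in $[0,1]$.

Giving $X_i$ to agent $i$ with the payments $(1,1,0)$ is envy-free. For $(B,C,T)=(X_1+h,X_3,X_2)$, we obtain $d=1$, $(u_1,u_2,u_3)=(3/2,2,2)$, and $c=3/2$. Adding $h$ to $X_2$ is symmetric. For $(B,C,T)=(X_2,X_3+h,X_1)$, we obtain $d=5/2$, $(u_1,u_2,u_3)=(5/2,3,3)$, and $c=2$. In each case, the statement follows from \cref{thm:reformist}(ii).
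\end{proof}

\section{One Dollar Each: Three Agents}\label{sec:three}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:three}
Suppose that there are three agents, and that either all the items are goods or all the items are chores. Then a one-dollar solution exists, and it can be found in polynomial time with $O(m^2)$ value queries.
\end{theorem}

\subsection{Moving a single item}

To treat goods and chores together, let $\sigma:=1$ for goods and $\sigma:=-1$ for chores. For pairwise disjoint bundles $B,C,T$, define
\[
x:=\sigma\, b(B,C,T),\qquad y:=\sigma\, c(B,C,T).
\]
Then $y-x=\sigma\, d(B,C)$. By \eqref{eq:symmetry}, interchanging $B$ and $C$ interchanges $x$ and $y$. By \cref{thm:reformist}(i), it suffices to find a partition $(B,C,T)$ such that
\begin{equation}\label{eq:goal}
|x|\le 1,\qquad |y|\le 1,\qquad |y-x|\le 1.
\end{equation}
The following lemma contains all that we need to know about $x$ and $y$.

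\begin{lemma}\label{lem:move}
Let $B,C,T$ be pairwise disjoint bundles. In \textup{(a)--(c)}, let $h$ be an item outside $B\cup C\cup T$.
\begin{enumerate}
\item[\textup{(a)}] Adding $h$ to $C$ increases each of $y$ and $y-x$ by an amount in $[0,1]$.
\item[\textup{(b)}] Adding $h$ to $B$ increases each of $x$ and $x-y$ by an amount in $[0,1]$.
\item[\textup{(c)}] Adding $h$ to $T$ decreases $x$ and $y$ by the same amount, which lies in $[0,1]$.
\item[\textup{(d)}] If $T=\emptyset$, then $x\ge 0$ and $y\ge 0$.
\item[\textup{(e)}] If $C=\emptyset$, then $y\le 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J:=[0,1]$ for goods and $J:=[-1,0]$ for chores. The median, the maximum, and the minimum are nondecreasing in each argument and commute with adding a constant to all the arguments. Hence, if each argument changes by an amount in $J$, then so does the result.

When $h$ is added to $C$, each $v_i(C)$ changes by an amount in $J$, while $v_i(B)$ and $v_i(T)$ do not change. By \eqref{eq:def}, it follows in turn that $d$, each $u_i$, and $c$ change by amounts in $J$. This proves (a), and (b) follows by symmetry. When $h$ is added to $T$, neither $d$ nor any $u_i$ changes, and $-c$ changes by an amount in $J$. This proves (c).

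For (d) and (e), number the agents as in \eqref{eq:order}. Since $u_i\ge v_i(C)$ for every agent $i$ and $u_2=v_2(C)$, we have
\[
\min_{i\in N}\bigl(v_i(C)-v_i(T)\bigr)\ \le\ c\ \le\ v_2(C)-v_2(T).
\]
If $T=\emptyset$, then the left inequality gives $c\ge 0$ for goods, and the right one gives $c\le 0$ for chores. Thus $y\ge 0$, and $x\ge 0$ by symmetry. If $C=\emptyset$, then the right inequality gives $c\le 0$ for goods, and the left one gives $c\ge 0$ for chores. Thus $y\le 0$.
\end{proof}

Note the asymmetry in \cref{lem:move}. A change of $C$ can move $x$ in either direction, but a change of the table has no effect on $y-x$.

\subsection{Returning items to the table}

\begin{proof}[Proof of \cref{thm:three}]
We use the following algorithm, in which $x$ and $y$ always refer to the current bundles.
\begin{description}
\item[Step 1.] Start with $B=C=T=\emptyset$. Take the items in an arbitrary order, and add each item to $B$ if $x\le y$ and to $C$ otherwise.
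\item[Step 2.] While $\max\{x,y\}>1$, do the following.
\begin{itemize}
\item If $x>y$, then interchange the names $B$ and $C$.
\item Choose an arbitrary item $h\in C$.
\item Move $h$ from $C$ to $T$ if the resulting partition satisfies $\min\{x,y\}\ge -1$. Otherwise, move $h$ from $C$ to $B$.
\end{itemize}
\item[Step 3.] Assign the bundles as in \cref{thm:reformist}(i), and shift the reformist payments so that the smallest one is zero.
\end{description}
When an item is chosen in Step~2, we have $y>1$. Hence $C\neq\emptyset$ by \cref{lem:move}(e), and the algorithm is well defined.

We call a partition \emph{admissible} if
\[
|y-x|\le 1 \quad\text{and}\quad \min\{x,y\}\ge -1.
\]
At the beginning of Step~1 we have $x=y=0$. By \cref{lem:move}(a) and (b), each addition in Step~1 preserves $|y-x|\le 1$. The table is empty at the end of Step~1, and so the partition is admissible by \cref{lem:move}(d).

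\begin{claim}\label{clm:iteration}
An iteration of Step~2 transforms an admissible partition into an admissible partition. Moreover, if it moves the item to $B$, then the new partition satisfies $x<1$.
\end{claim}
\begin{proof}
Interchanging $B$ and $C$ preserves admissibility. Thus, when $h$ is chosen, we have $y>1$ and $0\le y-x\le 1$. Let $x_0,y_0$ be the values for the triple $(B,C-h,T)$. By \cref{lem:move}(a),
\[
y_0>0 \quad\text{and}\quad -1\le y_0-x_0\le 1,
\]
and consequently $x_0>-1$.

By \cref{lem:move}(c), the values for $(B,C-h,T+h)$ are $x_0-\varepsilon$ and $y_0-\varepsilon$ for some $\varepsilon\in[0,1]$. They differ by at most one. Therefore, if the algorithm moves $h$ to $T$, then the new partition is admissible.

Suppose that the algorithm moves $h$ to $B$. Then $x_0-\varepsilon$ or $y_0-\varepsilon$ is less than $-1$. Since $y_0-\varepsilon>-1$, we have $x_0-\varepsilon<-1$. Hence
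\[
-1<x_0<0 \quad\text{and}\quad 0<y_0-x_0\le 1.
\]
Let $x_1,y_1$ be the values for $(B+h,C-h,T)$. By \cref{lem:move}(b),
\[
x_0\le x_1\le x_0+1 \quad\text{and}\quad y_0-x_0-1\le y_1-x_1\le y_0-x_0.
\]
These inequalities give $-1<x_1<1$ and $|y_1-x_1|\le 1$. Adding the two lower bounds, we also obtain $y_1\ge y_0-1>-1$. Thus the new partition is admissible and satisfies $x_1<1$.
\end{proof}

\begin{claim}\label{clm:length}
Step~2 ends after at most $m^2+2m$ iterations.
\end{claim}
\begin{proof}
No item ever leaves the table, and hence at most $m$ iterations move an item to $T$. They divide the other iterations into at most $m+1$ blocks of consecutive iterations.

Consider an iteration that moves an item to $B$. By \cref{clm:iteration}, it ends with $x<1$. If Step~2 continues, then $y>1>x$, so the next iteration does not interchange $B$ and $C$. It follows that all the iterations in one block remove items from the same bundle. Each block thus has at most $m$ iterations, and the total is at most $m+m(m+1)$.
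\end{proof}

By \cref{clm:iteration,clm:length}, Step~2 ends with an admissible partition such that $\max\{x,y\}\le 1$. This partition satisfies \eqref{eq:goal}, and hence Step~3 outputs a one-dollar solution. The values $x$ and $y$ of a triple are computed from nine value queries by a constant number of arithmetic operations and comparisons. Therefore, the algorithm runs in polynomial time and makes $O(m^2)$ queries.
\end{proof}

\section{One Dollar Each: Two Types of Agents}\label{sec:two}

We now allow any number of agents, and we allow goods and chores to appear in the same instance.

\begin{theorem}\label{thm:two}
Suppose that every agent has one of two valuations $f$ and $g$, and that every item is a good or a chore. Then a one-dollar solution exists.
\end{theorem}

\subsection{Flat partitions}

Let $a\ge 1$ be the number of agents with valuation $f$; the other $n-a$ agents have valuation $g$. If all the agents have valuation $f$, then we set $g:=f$. For a bundle $S$ and a real number $t$, define
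\[
\delta(S):=f(S)-g(S),\qquad w_t(S):=\max\{f(S),\ g(S)+t\}.
\]
Thus $w_t(S)=f(S)$ if $\delta(S)\ge t$, and $w_t(S)=g(S)+t$ if $\delta(S)\le t$. Adding a good to $S$ increases $w_t(S)$ by an amount in $[0,1]$, and adding a chore decreases it by an amount in $[0,1]$.

We say that a partition is \emph{$t$-flat} if $w_t(C)-w_t(B)\le 1$ for any two of its bundles $B$ and $C$.

\begin{lemma}\label{lem:flat}
Suppose that a $t$-flat partition has at least $a$ bundles with $\delta\ge t$ and at most $a$ bundles with $\delta>t$. Then a one-dollar solution exists.
\end{lemma}
\begin{proof}
Sort the bundles in nonincreasing order of $\delta$. The first $a$ bundles satisfy $\delta\ge t$, and we give them to the agents with valuation $f$. The others satisfy $\delta\le t$, and we give them to the agents with valuation $g$.

Let $\omega$ be the largest value of $w_t$ on the bundles, and attach the payment $p(S):=\omega-w_t(S)$ to each bundle $S$. All the payments lie in $[0,1]$, and one of them is zero. For every bundle $S$ of the partition, we have
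\[
f(S)+p(S)\le\omega \quad\text{and}\quad g(S)+p(S)\le \omega-t.
\]
The first inequality is an equality when $\delta(S)\ge t$, and the second is an equality when $\delta(S)\le t$. Hence no agent has envy.
\end{proof}

Fix a classification of the items into goods and chores, and let $\kappa(S)$ be the number of goods in $S$ minus the number of chores in $S$. The \emph{$t$-key} of $S$ is the pair $(w_t(S),\kappa(S))$. The \emph{$t$-profile} of a partition is the list of the $t$-keys of its $n$ bundles in nonincreasing order. Keys and profiles are compared lexicographically.

For two bundles $C$ and $B$ of a partition, a \emph{transfer from $C$ to $B$} moves one good from $C$ to $B$, or one chore from $B$ to $C$. A transfer decreases $\kappa(C)$ by one. For every real number $s$, it decreases $w_s(C)$ by an amount in $[0,1]$ and increases $w_s(B)$ by an amount in $[0,1]$.

\begin{lemma}\label{lem:transfer}
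Suppose that two bundles of a partition satisfy $w_t(C)>w_t(B)+1$. Then a transfer from $C$ to $B$ exists, and every such transfer makes the $t$-profile strictly smaller. In particular, a $t$-flat partition exists for every $t$.
\end{lemma}
\begin{proof}
If no transfer exists, then $C$ contains only chores and $B$ contains only goods. This gives $w_t(C)\le w_t(\emptyset)\le w_t(B)$, a contradiction.

Let $K$ be the $t$-key of $C$ before a transfer. The new key of $C$ is smaller than $K$, since $w_t(C)$ does not increase and $\kappa(C)$ decreases. Both the old and the new key of $B$ are smaller than $K$, since $w_t(B)+1<w_t(C)$. Thus the keys larger than $K$ remain the same, and the number of bundles with key $K$ decreases by one. Hence the profile becomes smaller.

It follows that a partition with the smallest $t$-profile is $t$-flat.
\end{proof}

\subsection{Raising the threshold}

We raise $t$ as far as possible while the partition stays flat and the agents with valuation $f$ have enough bundles. A transfer changes two bundles, so it might seem that it could cost these agents two bundles at once. The point of the proof is that the transfers forced by raising $t$ cost them at most one.

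\begin{proof}[Proof of \cref{thm:two}]
Let $I$ be the set of real numbers $t$ for which some $t$-flat partition has at least $a$ bundles with $\delta\ge t$. By \cref{lem:transfer}, the set $I$ contains $\min_{S\subseteq M}\delta(S)$. Since $a\ge 1$, it is bounded above by $\max_{S\subseteq M}\delta(S)$. For a fixed partition, the two conditions on $t$ define a closed set. As there are finitely many partitions, $I$ is closed.

Let $t^\ast:=\max I$. Let $\mathcal{A}$ be the nonempty family of $t^\ast$-flat partitions that have at least $a$ bundles with $\delta\ge t^\ast$. By \cref{lem:flat}, the following claim completes the proof.

\begin{claim}\label{clm:threshold}
Some partition in $\mathcal{A}$ has at most $a$ bundles with $\delta>t^\ast$.
\end{claim}
\begin{proof}
Assume that every partition in $\mathcal{A}$ has at least $a+1$ bundles with $\delta>t^\ast$. There are finitely many bundles, and $w_t(S)$ is continuous in $t$. Hence we can choose $t>t^\ast$ so close to $t^\ast$ that the following conditions hold for all bundles $S$ and $S'$.
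\begin{description}
\item[C1.] If $\delta(S)>t^\ast$, then $\delta(S)>t$.
\item[C2.] If $w_{t^\ast}(S)-w_{t^\ast}(S')<1$, then $w_t(S)-w_t(S')\le 1$.
\end{description}

Take a partition $A\in\mathcal{A}$ with the smallest $t$-profile. By C1, it has at least $a+1$ bundles with $\delta>t$. Since $t\notin I$, it is not $t$-flat. Thus it has two bundles $B$ and $C$ such that
\begin{equation}\label{eq:gap}
w_t(C)-w_t(B)>1.
\end{equation}
By C2 and the $t^\ast$-flatness of $A$, we have $w_{t^\ast}(C)-w_{t^\ast}(B)=1$. Therefore, the values of $w_{t^\ast}$ on all the bundles of $A$ lie in the interval
\[
Q:=[\,w_{t^\ast}(B),\ w_{t^\ast}(C)\,],
\]
whose length is one.

We next show that $\delta(C)\le t^\ast$. Otherwise, C1 gives $w_t(C)=f(C)=w_{t^\ast}(C)$. Together with $w_t(B)\ge w_{t^\ast}(B)$, this yields $w_t(C)-w_t(B)\le 1$, which contradicts \eqref{eq:gap}.

By \eqref{eq:gap} and \cref{lem:transfer}, a transfer from $C$ to $B$ produces a partition $A'$ with a smaller $t$-profile. The value $w_{t^\ast}(C)$ moves down from the upper end of $Q$ by at most one, and $w_{t^\ast}(B)$ moves up from the lower end of $Q$ by at most one. Both stay in $Q$, and so $A'$ is $t^\ast$-flat.

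Finally, $A$ has at least $a+1$ bundles with $\delta>t^\ast$, and $C$ is not among them. Since the transfer changes only $B$ and $C$, at least $a$ of these bundles appear in $A'$ unchanged. Hence $A'\in\mathcal{A}$, which contradicts the choice of $A$.
\end{proof}

This proves the theorem.
\end{proof}

\section{Conclusion}

We determined the worst-case subsidy for three agents with monotone valuations and for any number of agents of two types. In both cases it is one dollar per agent and $n-1$ dollars in total, exactly as for additive valuations.

The main remaining question is whether one dollar suffices for all monotone valuations. It is open for four agents and for three types of agents. Our three-agent algorithm relies on the fact that, once the table is set aside, only one difference of payments has to be controlled. With four agents, an item added to one of the three other bundles can change the difference between the remaining two, and our termination argument no longer applies. We also do not know whether the solution in \cref{thm:two} can be found in polynomial time, or whether \cref{thm:three} extends to instances that contain both goods and chores.

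\begin{thebibliography}{99}

\bibitem{BKNS22}
Siddharth Barman, Anand Krishna, Y.~Narahari, and Soumyarup Sadhukhan.
\newblock Achieving envy-freeness with limited subsidies under dichotomous valuations.
\newblock In {\em Proceedings of the 31st International Joint Conference on Artificial Intelligence}, 2022.

\bibitem{BCFIMPVZ22}
Vittorio Bil\`o, Ioannis Caragiannis, Michele Flammini, Ayumi Igarashi, Gianpiero Monaco, Dominik Peters, Cosimo Vinci, and William~S. Zwicker.
\newblock Almost envy-free allocations with connected bundles.
\newblock {\em Games and Economic Behavior}, 131:197--221, 2022.

\bibitem{BDNSV20}
Johannes Brustle, Jack Dippel, Vishnu~V. Narayan, Mashbat Suzuki, and Adrian Vetta.
\newblock One dollar each eliminates envy.
\newblock In {\em Proceedings of the 21st ACM Conference on Economics and Computation}, 2020. arXiv:1912.02797.

\bibitem{CGM20}
Bhaskar~Ray Chaudhury, Jugal Garg, and Kurt Mehlhorn.
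\newblock EFX exists for three agents.
\newblock In {\em Proceedings of the 21st ACM Conference on Economics and Computation}, pages 1--19, 2020.

\bibitem{CKMS21}
Bhaskar~Ray Chaudhury, Telikepalli Kavitha, Kurt Mehlhorn, and Alkmini Sgouritsa.
\newblock A little charity guarantees almost envy-freeness.
\newblock {\em SIAM Journal on Computing}, 50(4):1336--1358, 2021.

\bibitem{DG85}
Gabrielle Demange and David Gale.
\newblock The strategy structure of two-sided matching markets.
\newblock {\em Econometrica}, 53(4):873--888, 1985.

\bibitem{DS26}
Max Dupr\'e la Tour and Mashbat Suzuki.
\newblock Subquadratic subsidies for nonnegative or nonpositive valuations.
\newblock arXiv:2609.08272, 2026.

\bibitem{GIKMSTYY24}
Hiromichi Goko, Ayumi Igarashi, Yasushi Kawase, Kazuhisa Makino, Hanna Sumita, Akihisa Tamura, Yu~Yokoi, and Makoto Yokoo.
\newblock A fair and truthful mechanism with limited subsidy.
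\newblock {\em Games and Economic Behavior}, 144, 2024.

\bibitem{HS19}
Daniel Halpern and Nisarg Shah.
\newblock Fair division with subsidy.
\newblock In {\em Proceedings of the 12th International Symposium on Algorithmic Game Theory}, 2019.

\bibitem{IIKKKNOO22}
Takehiro Ito, Yuni Iwamasa, Naonori Kakimura, Naoyuki Kamiyama, Yusuke Kobayashi, Yuta Nozaki, Yoshio Okamoto, and Kenta Ozeki.
\newblock Reforming an envy-free matching.
\newblock arXiv:2207.02641, 2022.

\bibitem{KMSTY24}
Yasushi Kawase, Kazuhisa Makino, Hanna Sumita, Akihisa Tamura, and Makoto Yokoo.
\newblock Towards optimal subsidy bounds for envy-freeable allocations.
\newblock In {\em Proceedings of the 38th AAAI Conference on Artificial Intelligence}, 2024. arXiv:2308.11230.

\bibitem{LLSW24}
Shengxin Liu, Xinhang Lu, Mashbat Suzuki, and Toby Walsh.
\newblock Mixed fair division: A survey.
\newblock {\em Journal of Artificial Intelligence Research}, 80, 2024.

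\bibitem{Log26}
Logarithmic subsidies suffice for envy-freeness with monotone valuations.
\newblock Preprint, arXiv:2612.40813.

\bibitem{LMS26}
Xinhang Lu, Simon Mackenzie, and Mashbat Suzuki.
\newblock Optimal subsidy bounds for goods and chores: One dollar each suffices.
\newblock arXiv:2607.10089, 2026.

\bibitem{Mahara24}
Ryoga Mahara.
\newblock Extension of additive valuations to general valuations on the existence of EFX.
\newblock {\em Mathematics of Operations Research}, 49(2), 2024.

\bibitem{PR20}
Benjamin Plaut and Tim Roughgarden.
\newblock Almost envy-freeness with general valuations.
\newblock {\em SIAM Journal on Discrete Mathematics}, 34(2):1039--1068, 2020.

\bibitem{SS26}
Mainak Sarkar and Soumyarup Sadhukhan.
\newblock Envy-free chore allocation with unit subsidies under negative dichotomous valuations.
\newblock arXiv:2609.14465, 2026.

\bibitem{Stromquist80}
Walter Stromquist.
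\newblock How to cut a cake fairly.
\newblock {\em American Mathematical Monthly}, 87(8):640--644, 1980.

\end{thebibliography}

\end{document}
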